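\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bo}{\partial\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[The inverse transmission problem with scalar data]{The inverse transmission problem for solids and fluids with one component of the boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
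We consider a body made of isotropic elastic layers and inviscid fluid layers, stacked in any order. A pressure is applied on a piece of the surface, and the normal displacement is recorded there for a finite time. We show that these scalar data determine the interfaces, the density and both Lam\'e parameters in every layer. There is no convex foliation condition and no condition on the jumps of the speeds. The only hypothesis concerns the surfaces along which a solid layer is free to slide. It holds for generic smooth surfaces, and for explicit surfaces of finite smoothness regardless of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Our goal is to recover a layered body from one component of the waves generated and recorded on a piece of its surface. The body is a bounded domain $\Omega\subset\R^3$ with connected boundary $\Gamma_0$. It contains disjoint, compact, connected surfaces $\Gamma_1,\dots,\Gamma_k$, not necessarily nested. All these surfaces are of class $C^2$. They cut $\Omega$ into layers $\Omega_0,\dots,\Omega_k$, numbered so that $\Gamma_j$ is the outer boundary of $\Omega_j$. Each layer is an isotropic solid or an inviscid fluid, with smooth density $\rho$ and Lam\'e parameters $\lambda$, $\mu$. Write $u$ for the displacement, $\nu$ for the unit normal, $Nu$ for the traction and $[\,\cdot\,]$ for a jump. An interface is either \emph{welded},
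\begin{equation}\label{welded}
[u]=0,\qquad [Nu]=0,
\end{equation}
or \emph{sliding},
\begin{equation}\label{sliding}
[u\cdot\nu]=0,\qquad [Nu]=0,\qquad Nu\times\nu=0 .
\end{equation}
Every interface bounding a fluid is sliding. The example to keep in mind is the Earth, with an ocean, a solid crust and mantle, a liquid outer core and a solid inner core.

For a smooth solid, the two wave speeds were recovered from the Dirichlet-to-Neumann (DN) map in \cite{Rachele00,SUV18}, and the density in \cite{Rachele03,Bha,Zhai}, under geometric assumptions. Those assumptions were recently removed for smooth solids, when all components of the data are known on the whole boundary: see \cite{OpenAI1,DD} for the static problem and \cite{DDDZ} for the dynamic one. For welded solid layers, Stefanov, Uhlmann and Vasy \cite[Theorems~10.1 and~10.2]{SUV} recovered the interfaces and the two speeds from the full DN map. They assume a strictly convex foliation for each speed. They also assume that both speeds jump up when an interface is crossed inwards, which prevents total internal reflection. Under conditions of the same kind, the speeds are also recovered in \cite{CHKU}, and the density in \cite{BHKU}, away from the set where one speed is twice the other. A liquid core is discussed heuristically in \cite[Section~10.4]{SUV}. Eptaminitakis and Stefanov \cite{ES} treat a solid surrounding a fluid, again under geometric assumptions.

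A solid lying \emph{under} a fluid presents a new difficulty. The fluid can exert only a normal force on it and can feel only its normal displacement. Thus only one of the nine components of the solid's boundary response is available. The same happens at a free surface when the sources and the receivers act in the normal direction only. Unique continuation from such data is false in general. For example, SH waves in a radial model have zero traction and zero normal displacement on the surface.

Our main result is Theorem~\ref{thm_main}. It states that \emph{the map from pressure to normal displacement, known on an open subset of $\bo$ for a long enough finite time, determines the interfaces and $\rho,\lambda,\mu$ everywhere}. Solids and fluids may come in any order, and nothing is assumed about the rays. We only require that whenever the outer boundary of a solid layer is free or sliding, some open piece of it be \emph{nondegenerate} (Definition~\ref{def_nd}); on $\bo$, that piece must lie in the measurement set. This is required of only one of the two media being compared. In Section~\ref{sec_nd} we show that a generic smooth surface is nondegenerate, and we give explicit examples. In the setting of \cite{SUV}, with welded solids and all components of the data, no hypothesis remains.

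We do not know whether nondegeneracy can be dropped. It fails for an analytic surface with analytic coefficients, so an exactly spherical homogeneous inner core is not covered. Also, unlike \cite{SUV}, we use the exact data and not just their singularities, and we do not address stability.

The proof starts from Belishev's boundary control method \cite{Bel,BK,BL,KKL}, which gives an isometry $W$ between the states of two media with the same data. On a nondegenerate surface, pressures can create a state concentrated near one point, with any prescribed total momentum. Since $W$ preserves momentum, this simulates a tangential point force in both media at once, and we obtain the missing components of the data. It remains to show that $W$ is the identity. With two speeds, the usual argument by domains of influence does not do that. We show instead that the Schwartz kernel of $W$ is supported within distance $O(m)$ of the diagonal, where $m$ is the size of the difference of the coefficients. This in turn implies $m\le Cm^{3/2}$ on a slightly smaller set.

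Several ingredients have precedents. Pairing waves with known static solutions is a standard device of the boundary control method \cite{Bel}. Kernels solving one equation in each of two sets of variables go back to Gelfand and Levitan, and they are central in the recent solution of the local Calder\'on problem \cite{OpenAI2}; see \cite{FK} for a different proof in the isotropic case. The absorption of a quadratic error by interpolation is in the spirit of \cite{SU}.

\section{Preliminaries}

\subsection{The elastic system}
A \emph{layered medium} $M$ consists of the interfaces, their types, and the coefficients. On each layer, $\rho,\lambda,\mu$ are restrictions of smooth functions on $\R^3$. We assume $\rho,\lambda>0$, and either $\mu>0$ (a solid) or $\mu\equiv0$ (a fluid). They are not required to jump at the interfaces. Objects related to a second medium $\tilde M$ carry a tilde.

With $\d^su$ the symmetric part of $\nabla u$, set
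\[
\sigma(u)=\lambda(\nabla\cdot u)I+2\mu\,\d^su,\qquad Eu=\rho^{-1}\nabla\cdot\sigma(u),\qquad Nu=\sigma(u)\nu .
\]
The equation of motion is $u_{tt}=Eu$. The principal symbol of $-E$ is
\begin{equation}\label{symbol}
c_p^2\,\xi\xi^T+c_s^2\big(|\xi|^2I-\xi\xi^T\big),\qquad c_p^2=(\lambda+2\mu)/\rho,\quad c_s^2=\mu/\rho .
\end{equation}
In a fluid, the pressure $p=-\lambda\nabla\cdot u$ satisfies
\begin{equation}\label{acoustic}
\rho u_{tt}=-\nabla p,\qquad p_{tt}=\lambda\nabla\cdot(\rho^{-1}\nabla p).
\end{equation}

\subsection{The dynamics and the boundary data}
Let $\cH=L^2(\Omega;\R^3,\rho\,\d x)$. Let $V$ consist of those $u\in\cH$ with $\nabla\cdot u\in L^2(\Omega)$ which are $H^1$ in each solid layer and do not jump at the welded interfaces. By Korn's inequality, the form
\[
a(u,w)=\int_\Omega\big(\lambda(\nabla\cdot u)(\nabla\cdot w)+2\mu\,\d^su:\d^sw\big)\,\d x
\]
is closed on $V$. It defines a self-adjoint operator $A\ge0$. This is $-E$ with the conditions \eqref{welded}, \eqref{sliding}, and $Nu=0$ on $\bo$. Rigid motions belong to $\ker A$.

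Set $\cC(t)=\cos(t\sqrt A)$. For a source $F\in C^\infty(\R;V')$ vanishing for $t\le0$, the solution of $u_{tt}+Au=F$ vanishing for $t\le0$ is
\begin{equation}\label{duhamel}
u^F(t)=\int_0^tA^{-1}\big(1-\cC(t-s)\big)F'(s)\,\d s\in C^\infty(\R;V).
\end{equation}
The expression $\int_0^t\langle F_1(t-s),u^{F_2}(s)\rangle\,\d s$ is symmetric in $F_1$ and $F_2$. We call this \emph{reciprocity}. By the standard energy estimate, supports propagate with speed at most $c_p$.

Let $\Sigma\subset\bo$ be open and nonempty. A traction $f$ on $\Sigma$ is the source $w\mapsto\int_\Sigma f\cdot w\,\d S$. We consider two kinds of data on $(0,T)\times\Sigma$:
\[
\cN:f\longmapsto u^f|_\Sigma\quad(\text{full data}),\qquad
\cN_\nu:\phi\longmapsto \nu\cdot u^{\phi\nu}|_\Sigma\quad(\text{scalar data}).
\]
Here $f$ and $\phi$ are compactly supported restrictions of smooth functions. The map $\cN$ is defined only when $\Omega_0$ is solid, and then it determines $\cN_\nu$. The tractions used in the data, $f$ or $\phi\nu$, are called \emph{admissible}. By \eqref{duhamel}, two media have the same data if and only if
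\begin{equation}\label{data}
\langle\cC(t)f,g\rangle=\langle\tilde\cC(t)f,g\rangle\quad\text{in }\mathcal D'(-T,T)
\end{equation}
for all admissible $f,g$ independent of $t$.

\subsection{Unique continuation}
We use the following known facts.

\begin{proposition}\label{pr_uc}
Let $v$ be a smooth solution of the elastic equation in a solid, or of the equation for the pressure in a fluid.

(a) Let $\Phi(t,x)$ be smooth, and suppose that $\Phi|_{\supp v}$ has a local maximum at a point where $\d\Phi\ne0$. Then $|\Phi_t|=c|\nabla_x\Phi|$ at that point, with $c\in\{c_p,c_s\}$ in a solid and $c=c_p$ in a fluid.

(b) Let $v$ be defined for $|t|<R$ and vanish near $(-R,R)\times\{x_0\}$. Join $x_0$ to $x$ by a curve in the domain of $v$. Let $L$ be the travel time along it, at the speed $c_s$ in a solid and $c_p$ in a fluid. Then $v$ vanishes near $(t,x)$ for $|t|<R-L$.
\end{proposition}

For the scalar equation, (a) is Tataru's theorem \cite{Tataru}. For the elastic system it is due to Eller, Isakov, Nakamura and Tataru \cite{EINT}. They apply the scalar Carleman estimates to the principally diagonal system satisfied by $(v,\nabla\cdot v,\nabla\times v)$. Part (b) is the usual global consequence of (a); see \cite{KKL,BL,DDDZ}.

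\section{Solutions with zero traction and zero normal displacement}\label{sec_nd}

\subsection{Nondegenerate surfaces}
Let $S$ be an open piece of the boundary of a layer. Consider a solution $v$ in the layer, near a point of $S$, for $t$ in some interval. We take it smooth in $t$ with values in the local energy space, and we assume
\begin{equation}\label{over}
Nv=0,\qquad v\cdot\nu=0\qquad\text{on }S.
\end{equation}

\begin{definition}\label{def_nd}
For a solid layer, $S$ is \emph{nondegenerate} if every such local solution, near any point of $S$ and on any time interval, vanishes on $S$.
\end{definition}

Time-harmonic solutions of \eqref{over} in a whole body are known as Jones modes \cite{Jones}. Harg\'e \cite{Harge} proved that a homogeneous body of generic shape has none. We need the stronger, local, property above. It enters only through the following observation.

\begin{lemma}\label{lem_zero}
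Let $v$ satisfy \eqref{over}. In a fluid, the pressure, extended by zero, is a solution across $S$. In a solid, $v$ extended by zero is a solution across $S$, provided that $v|_S=0$ or $S$ is nondegenerate. In all these cases, Proposition~\ref{pr_uc}(b) applies with $x_0$ just outside the layer.
\end{lemma}

\begin{proof}
The coefficients of the layer extend smoothly, and the Cauchy data vanish. In a fluid, they are $p$ and $\rho^{-1}\partial_\nu p=-v_{tt}\cdot\nu$. The extension is smooth in $t$, and hence smooth by ellipticity in $x$.
\end{proof}

Both criteria below rest on the fact that $v$ is as smooth as $S$, while $\nu$ has one derivative less. Let $r>2$ be a non-integer and let $S$ be of class $C^r$. For a test function $\chi(t)$, set $v_\chi=\int\chi v\,\d t$. In a solid we have $Ev_\chi=v_{\chi''}$ and $Nv_\chi=0$. Iterating the elliptic estimates for the traction problem \cite{ADN}, we get, in a smaller neighborhood and up to $S$,
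\begin{equation}\label{schauder}
\|v_\chi\|_{C^r}\le C\|v\|_{H^1_{t,x}} .
\end{equation}
The constant is uniform when $S$ is bounded in $C^r$ and the coefficients range over a compact set. Likewise, $v(t,\cdot)\in C^r$ for each $t$.

\subsection{Surfaces of finite smoothness}

\begin{proposition}\label{pr_rough}
Let $S$ be of class $C^r$, with $r>2$ a non-integer. If $S$ contains no regular arc of class $C^{r+1}$, then $S$ is nondegenerate for all smooth coefficients.
\end{proposition}

\begin{proof}
Extend $v(t,\cdot)$ to a $C^r$ vector field across $S$. It is tangent to $S$, so its integral curves issued from $S$ stay in $S$. They are of class $C^{r+1}$, and they are regular unless $v$ vanishes at the initial point.
\end{proof}

An example is any open piece of the graph of
\begin{equation}\label{lacunary}
h(x_1,x_2)=h_0(x_1,x_2)+\eps\sum_{j\text{ odd}}k_j^{-r}\cos k_jx_1+\eps\sum_{j\text{ even}}k_j^{-r}\cos k_jx_2 ,
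\end{equation}
where $k_j=j!$, $\eps\ne0$, and $h_0$ is smooth. The series is lacunary, so $h\in C^r$. Suppose that the graph contains a regular $C^{r+1}$ arc, parametrized by $x_1$, say. Fix $n>r+1$. For $j$ odd, take the $n$th difference of $h$ along the arc with step $\pi/k_j$, starting where $\cos k_jx_1=1$. It must be $O(k_j^{-r-1})$. However, the $j$th term contributes $\pm2^n\eps k_j^{-r}$. The smooth term and the earlier terms contribute $O(k_{j-1}k_j^{-r-1})$, and the later ones $O(k_{j+1}^{-r})$. This is a contradiction for large $j$.

\subsection{Generic smooth surfaces}
Let $\Delta\subset\R^2$ be an open disc, and let $X$ be the Fr\'echet space of smooth functions supported in $\bar\Delta$. Let $\mathcal K$ be a set of smooth quadruples $(h_0,\rho,\lambda,\mu)$, with $h_0$ defined on $\R^2$ and $\rho,\lambda,\mu>0$ on $\R^3$. Assume that $\mathcal K$ is a countable union of sets compact in $C^\infty$. It may consist of a single quadruple, or of all Gevrey quadruples which are constant near infinity.

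\begin{proposition}\label{pr_generic}
For all $h$ in a dense $G_\delta$ subset of $X$, and for every quadruple in $\mathcal K$, the graph of $h_0+h$ over $\Delta$ is nondegenerate for the solid lying above it.
\end{proposition}

\begin{proof}
We may assume that $\mathcal K$ is compact. Write $x=(x',x_3)$ and $H=h_0+h$. Fix a rational disc $\{|x'-x_0'|<\varrho\}\subset\Delta$, a rational interval $J$, a function $\chi$ from a countable dense subset of $C_0^\infty(J)$, an index $i\in\{1,2\}$, and an integer $n$. Let $\mathcal F$ be the set of those $h$ for which, with some quadruple in $\mathcal K$, there is a weak solution $v$ on
\[
J\times\{|x'-x_0'|<\varrho,\ 0<x_3-H(x')<\varrho\}
\]
satisfying \eqref{over}, $\|v\|_{H^1}\le n$ and $w_i(x_0')=1$. Here $w(x')=v_\chi(x',H(x'))$.

A nonzero vector tangent to a graph has a nonzero horizontal component. Therefore every $h$ violating the conclusion belongs to one of these countably many sets. Each $\mathcal F$ is closed: flatten the graphs, and pass to the limit using weak compactness in $H^1$, the compactness of $\mathcal K$, and \eqref{schauder}.

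Suppose that $h$ is an interior point of $\mathcal F$. Let $\zeta\in C_0^\infty(\Delta)$ be equal to $1$ near $x_0'$. For a large enough non-integer $r$, the functions $h+l^{-r}\zeta\cos lx_i$ belong to $\mathcal F$ for all large $l$. They are bounded in $C^r$. By \eqref{schauder}, the corresponding traces $w^l$ are bounded in $C^r$ on a fixed neighborhood of $x_0'$, on which we may assume $w_i^l\ge1/2$. There, the condition $v\cdot\nu=0$ gives
\[
l^{1-r}\sin lx_i=\big(w_1^l\,\partial_1H+w_2^l\,\partial_2H-w_3^l\big)/w_i^l ,
\]
where $H=h_0+h$, and $h_0$ may depend on $l$. The right-hand side is bounded in $C^r$ and the left-hand side is not. Thus $\mathcal F$ is nowhere dense, and Baire's theorem completes the proof.
\end{proof}

\begin{remark}\label{rem_analytic}
If $S$ and the coefficients are analytic, then $S$ is degenerate. Indeed, the Cauchy--Kovalevskaya theorem gives a local solution with zero traction and any analytic tangential displacement.
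\end{remark}

\section{Comparison of two media by boundary control}\label{sec_W}

Assume that $M$ and $\tilde M$ have the same data, full or scalar, on $(0,T)\times\Sigma$.

\subsection{The operator $W$}\label{sec_defW}
For an admissible traction $f(t,x)$ with compact support in $\R\times\Sigma$, set
\[
\Psi f=\int\cC(t)f(t)\,\d t\in\cH .
\]
For $\Sigma'\subset\Sigma$ open, let $\cR(\Sigma',R)$ be the closure of the set of all $\Psi f$ with $\supp f\subset(-R,R)\times\Sigma'$. A state $\psi$ is orthogonal to it if and only if the measured trace of $\cC(t)\psi$ vanishes on $(-R,R)\times\Sigma'$. In particular, its elements are supported within P travel time $R$ of $\Sigma'$.

Fix $R<T/2$. Since $2\cC(t)\cC(s)=\cC(t+s)+\cC(t-s)$, equality \eqref{data} shows that $W\Psi f=\tilde\Psi f$ defines a unitary operator from $\cR(\Sigma,R)$ to $\tilde\cR(\Sigma,R)$. It maps $\cR(\Sigma',R')$ onto $\tilde\cR(\Sigma',R')$ for $R'\le R$. For $u,v\in\cR(\Sigma,R)$, we have
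\begin{align}
(\tilde\cC(t)Wu,Wv)_{\tilde\cH}&=(\cC(t)u,v)_\cH &&\text{for }|t|<T-2R,\label{W1}\\
(Wu,e)_{\tilde\cH}&=(u,e)_\cH &&\text{for every rigid motion }e.\label{W2}
\end{align}
The second identity holds because $(\Psi f,e)_\cH=\iint f\cdot e\,\d S\,\d t$ does not depend on the medium. Finally, $\cC(t)\Psi f=\Psi f_t$, where $f_t$ is the average of the translates of $f$ by $\pm t$. Hence
\begin{equation}\label{W3}
W\cC(t)u=\tilde\cC(t)Wu\qquad\text{for }u\in\cR(\Sigma,R/2),\ |t|<R/2 .
\end{equation}
We extend $W$ by zero to all of $\cH$. Then $W^*$ is the same operator with the two media interchanged.

\subsection{Continuation of the data in time}
Consider the following condition on $M$.
\begin{itemize}
\item[(H)] If $j\ge1$, $\Gamma_j$ is sliding and $\Omega_j$ is solid, then some nonempty open subset of $\Gamma_j$ is nondegenerate for $\Omega_j$. If the data are scalar and $\Omega_0$ is solid, then some nonempty open subset of $\Sigma$ is nondegenerate for $\Omega_0$.
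\end{itemize}

\begin{lemma}\label{lem_time}
Let $M$ satisfy (H). There is $T_0$, depending only on $M$ and $\Sigma$, such that if \eqref{data} holds for some $T>T_0$, then it holds for all $T$.
\end{lemma}

\begin{proof}
We first show that $\cR(\Sigma,R)^\perp\subset\ker A$ for $R$ large. Let $\psi\perp\cR(\Sigma,R)$, and let $v$ be the convolution of $\cC(t)\psi$ with $\chi\in C_0^\infty(-1,1)$. By Lemma~\ref{lem_zero}, Proposition~\ref{pr_uc}(b) and \eqref{acoustic}, we have $v_{tt}=0$ in $\Omega_0$ for $|t|<R-1-L_0$. Here $L_j$ denotes a strict upper bound for the travel time between two points of $\Omega_j$.

Next, $v_{tt}$ satisfies \eqref{over} on the outer boundary of each layer adjacent to $\Omega_0$, and it vanishes there if that boundary is welded. We repeat the argument with $v_{tt}$ in place of $v$, and continue inwards. For $R=2+\sum L_j$, we get $A^{k+1}v(0)=0$, hence $Av(0)=0$. Letting $\chi$ tend to the Dirac mass, we obtain $\psi\in\ker A$.

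Take $T_0=2R$. By what we just proved, $\cR(\Sigma,R)$ is invariant under $\cC(t)$. For $u$ in that space and $|2t|<T-2R$, identity \eqref{W1} and $2\cC(t)^2=1+\cC(2t)$ give
\[
\|\tilde\cC(t)Wu-W\cC(t)u\|^2=\|\tilde\cC(t)Wu\|^2-\|\cC(t)u\|^2=0 .
\]
Since $\cC(nt)$ is a universal polynomial in $\cC(t)$, we get $\tilde\cC(t)Wu=W\cC(t)u$ for all $t$. Thus \eqref{W1} holds for all $t$. Take there $u=\Psi f$ and $v=\Psi g$, and let $f,g$ concentrate at $t=0$. This gives \eqref{data} on $\R$.
\end{proof}

\section{The boundary value problem with scalar data}\label{sec_scalar}

In this section and the next one, both media consist of a single layer occupying a bounded $C^2$ domain $D$. The data agree on $(0,T)\times\Sigma$, where $\Sigma\subset\partial D$ is open and $T>0$ is arbitrarily small. We fix $x_0\in\Sigma$ and choose Cartesian coordinates with $x_0=0$ and with $e_3$ the inner normal there.

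\subsection{Boundary values of the coefficients}

\begin{lemma}\label{lem_bv}
If $\cN_\nu=\tilde\cN_\nu$, then $(\rho,\lambda,\mu)=(\tilde\rho,\tilde\lambda,\tilde\mu)$ on $\Sigma$. In particular, both media are solids or both are fluids.
\end{lemma}

\begin{proof}
Let $F\in C_0^\infty(\R^3)$ and $f=F(x/h)\nu$, with $h>0$ small. The function $\langle A^{-1}(1-\cC(t))f,f\rangle$ is $O(1+t^2)\|f\|_{V'}^2$, and by \eqref{data} it is the same for both media when $|t|<T$. Its Laplace transform at $1/h$ is $hI_h$, where $I_h=\langle(A+h^{-2})^{-1}f,f\rangle$. Hence $I_h-\tilde I_h=O(h^\infty)$.

By the variational principle and a rescaling,
\[
h^{-3}I_h=\max_w\int_{D/h}\Big(2\nabla\cdot(Fw)-\lambda(hx)|\nabla\cdot w|^2-2\mu(hx)|\d^sw|^2-\rho(hx)|w|^2\Big)\d x .
\]
As $h\to0$, this tends to the same maximum in the half-space $x_3>0$, with the coefficients frozen at $0$. For the lower bound, take $w\in C_0^\infty(\R^3)$; such fields are dense in the energy space of the half-space. For the upper bound, the maximizers have bounded energy, and we use weak lower semicontinuity. The limit equals
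\[
(2\pi)^{-2}\int_{\R^2}n(\xi)\,|\hat F(\xi,0)|^2\,\d\xi .
\]
Here $\hat F$ is the Fourier transform in $x'$, and $n$ is the symbol of the scalar data for the equation $Eu=u$ in the half-space. Therefore $n=\tilde n$.

To compute $n$, let $\xi=(\xi_1,0)$, $\xi_{p}=(|\xi|^2+c_{p}^{-2})^{1/2}$, $\xi_{s}=(|\xi|^2+c_{s}^{-2})^{1/2}$, and $q=\rho+2\mu|\xi|^2$. The decaying solution with zero tangential traction is
\[
u=q\,(\i\xi_1,0,-\xi_p)\,e^{\i\xi_1x_1-\xi_px_3}-2\i\mu\xi_1\xi_p\,(\xi_s,0,\i\xi_1)\,e^{\i\xi_1x_1-\xi_sx_3}.
\]
At $x=0$, it has $u\cdot\nu=\rho\xi_p$ and $Nu\cdot\nu=q^2-4\mu^2|\xi|^2\xi_p\xi_s$. Thus
\[
\frac1{n(\xi)}=\frac{q^2}{\rho\xi_p}-\frac{4\mu^2|\xi|^2\xi_s}{\rho}.
\]
In a fluid, the terms containing $\xi_s$ are absent. As a function of $z=|\xi|^2$, this extends analytically to $z>-c_p^{-2}$. At $z=-c_p^{-2}$, $q$ takes the value $q_0=\rho\lambda/(\lambda+2\mu)>0$, so the function blows up like $q_0^2/(\rho\xi_p)$. This determines $c_p$ and $q_0^2/\rho$. The value $1/n(0)=\rho c_p$ then gives $\rho$. Finally, $q_0=\rho-2\mu c_p^{-2}$ gives $\mu$, and hence $\lambda$.
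\end{proof}

\subsection{The acoustic case}
The next lemma is a local form of the theorem of Belishev and Kurylev \cite{BK,KKL}. We include the proof.

\begin{lemma}\label{lem_fluid}
If both media are fluids and $\cN_\nu=\tilde\cN_\nu$, then $\rho=\tilde\rho$ and $\lambda=\tilde\lambda$ near $x_0$.
\end{lemma}

\begin{proof}
On the boundary, $p=-\phi$ and $\rho^{-1}\partial_\nu p=-\partial_t^2\cN_\nu\phi$. So the local DN maps for the pressure agree. By finite speed of propagation, the Neumann-to-Dirichlet maps agree too, after shrinking $T$ and $\Sigma$. Apply Section~\ref{sec_defW} to the Neumann realization of $-\lambda\nabla\cdot\rho^{-1}\nabla$ in $L^2(D,\lambda^{-1}\d x)$, with constants in place of rigid motions.

Let $d$ be the distance in the metric $c_p^{-2}\d x^2$. By Proposition~\ref{pr_uc}(b) and finite speed of propagation, $\cR(\Sigma',R')$ is the $L^2$ space of $\{d(\cdot,\Sigma')<R'\}$. The same holds for $\tilde M$. Let $(x,y)$ be a point of the support of the kernel of $W$, with $x$ or $y$ near $x_0$. Shrinking $\Sigma'$ to a point, we get $\tilde d(x,b)=d(y,b)$ for all $b\in\Sigma$ near $x_0$. Thus $y=\Phi(x)$, where $\Phi$ is the $C^1$ diffeomorphism identifying the boundary normal coordinates of the two metrics.

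A bounded operator with kernel supported on the graph of $\Phi$ is a weighted composition with $\Phi$. By \eqref{W2} applied to $W^*$, we have $W1=1$ near $x_0$. So $Wp=p\circ\Phi$ there. By \eqref{W3}, $W$ intertwines the two elliptic operators. Hence $\Phi$ is smooth in the interior and is an isometry of the two metrics. By Liouville's theorem it is a M\"obius map. It fixes a surface pointwise and preserves its sides, so it is the identity. Thus $c_p=\tilde c_p$. Since $W$ is isometric, $\lambda=\tilde\lambda$ as well.
\end{proof}

\subsection{The elastic case. Recovery of the tangential components}
Write $D(b,r)=D\cap B(b,r)$.

\begin{lemma}\label{lem_local}
Let both media be solid. Assume that the data are full, or that $\Sigma$ is nondegenerate for $M$. There is a constant $C$ such that, for $b$ in a compact subset of $\Sigma$ and all small $r$, the space $L^2(D(b,r))$ is contained in $\cR(\Sigma,Cr)$, and $W$ maps it into $L^2(D(b,Cr))$.
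\end{lemma}

\begin{proof}
Let $\Sigma'=\Sigma\cap B(b,r)$ and $\psi\perp\cR(\Sigma',C'r)$. Apply Lemma~\ref{lem_zero} and Proposition~\ref{pr_uc}(b) to $\cC(t)\psi$, mollified in $t$. If $C'$ is large enough, independently of $b$ and $r$, we get $\psi=0$ in $D(b,r)$. So $L^2(D(b,r))\subset\cR(\Sigma',C'r)$. The operator $W$ maps this space into $\tilde\cR(\Sigma',C'r)$, whose elements are supported in $D(b,Cr)$.
\end{proof}

\begin{proposition}\label{pr_full}
Let both media be solid, and let $\Sigma$ be nondegenerate for $M$. If $\cN_\nu=\tilde\cN_\nu$ on $(0,T)\times\Sigma$, then $\cN=\tilde\cN$ on $(0,T)\times\Sigma$.
\end{proposition}

\begin{proof}
Fix $b\in\Sigma$ and $e\in\R^3$. Let $\eta_r$ be $e$ times the characteristic function of $D(b,r)$, divided by $\int_{D(b,r)}\rho\,\d x$. Then $\|\eta_r\|_\cH\le Cr^{-3/2}$. By Lemma~\ref{lem_local}, $W\eta_r$ has the same norm and is supported in $D(b,Cr)$. It is therefore bounded in $L^1$. By \eqref{W2} for translations,
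\[
\int\tilde\rho\,W\eta_r\,\d x=\int\rho\,\eta_r\,\d x=e .
\]
So as $r\to0$, the measures $\rho\,\eta_r\,\d x$ and $\tilde\rho\,W\eta_r\,\d x$ both converge weakly to $e$ times the Dirac mass at $b$.

Let $\chi\in C_0^\infty(-T,T)$. The operator $\int\chi(t)\cC(t)\,\d t$ maps the dual of the domain of $A$ into that domain, which is contained in $H^2(D)$. It therefore has a kernel $G_\chi(x,y)$, with respect to $\rho\,\d y$, which is continuous on $\bar D\times\bar D$. Define $\eta_r'$ like $\eta_r$, with another pair $b',e'$. By \eqref{W1} with $R$ small,
\[
\int\chi(t)\,(\cC(t)\eta_r,\eta_r')_\cH\,\d t=\int\chi(t)\,(\tilde\cC(t)W\eta_r,W\eta'_r)_{\tilde\cH}\,\d t .
\]
In the limit we get $e'\cdot G_\chi(b',b)e=e'\cdot\tilde G_\chi(b',b)e$. Thus $G_\chi=\tilde G_\chi$ on $\Sigma\times\Sigma$, which is \eqref{data} for all tractions.
\end{proof}

\section{The boundary value problem for a solid with full data}\label{sec_solid}

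We keep the setting of Section~\ref{sec_scalar}. The goal of this section is the following.

\begin{proposition}\label{pr_solid}
If both media are solid and $\cN=\tilde\cN$ on $(0,T)\times\Sigma$, then their coefficients coincide near $x_0$.
\end{proposition}

Lemma~\ref{lem_local} now applies to both $W$ and $W^*$. Choose a small ball $B_0$ about $x_0$ so that $L^2(D\cap B_0)$ is contained in $\cR(\Sigma,R/2)$ and in $\tilde\cR(\Sigma,R/2)$. By \eqref{W2} and \eqref{W3},
\begin{equation}\label{Wloc}
We=W^*e=e\ \text{ in }D\cap B_0,\qquad \tilde EWu=WEu,\qquad EW^*u=W^*\tilde Eu
\end{equation}
for rigid motions $e$ and for $u\in C_0^\infty(D\cap B_0)$.

Let $Z\subset\bar D\times\bar D$ be the closure of the support of the kernel of $W$ in $D\times D$. We only use pairs $(x,y)\in Z$ with $x$ or $y$ close to $x_0$. For them, Lemma~\ref{lem_local} gives $|x-b|\le C|y-b|$ and $|y-b|\le C|x-b|$ for all $b\in\Sigma$ near $x_0$. So both points are close to $x_0$. Taking $b$ to be the boundary point nearest to $x$ or to $y$, we obtain $C_0\ge1$ such that
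\begin{equation}\label{cone}
|x-y|\le C_0\min\big(\dist(x,\partial D),\dist(y,\partial D)\big)\quad\text{on }Z .
\end{equation}

\subsection{Conormals to the support of the kernel}

\begin{lemma}\label{lem_conormal}
Let $\varphi(x,y)$ be smooth. Suppose that $\varphi|_Z$ has a local maximum at $(x,y)\in(D\cap B_0)^2$, where $\xi=\nabla_x\varphi$ and $\eta=\nabla_y\varphi$ are nonzero. Then
\[
\tilde c_i(x)|\xi|=c_j(y)|\eta|\qquad\text{for some }i,j\in\{p,s\}.
\]
\end{lemma}

\begin{proof}
Let $K(t,x,y)$ be the kernel of $\tilde\cC(t)W$ with respect to $\rho\,\d y$. By \eqref{Wloc}, it solves the elastic equation of $\tilde M$ in $(t,x)$ and that of $M$ in $(t,y)$. By continuity in $t$ and finite speed of propagation, the section of $\supp K$ at $t=0$ is $Z$.

We claim that Proposition~\ref{pr_uc}(a) holds for $K$ in the variables $(t,x)$, with $y$ as a parameter. Let $\Phi(t,x,y)$ have a local maximum on $\supp K$ at a point where $\d_{t,x}\Phi\ne0$. We may assume that the maximum is strict. Mollify $K$ in $(t,y)$. The result $K_\epsilon$ solves the same equation in $(t,x)$, so it is smooth, and its support converges locally to $\supp K$. Choose points $(t_\epsilon,x_\epsilon,y_\epsilon)$, tending to the given one, at which $K_\epsilon\ne0$. Then $\Phi(\cdot,\cdot,y_\epsilon)$ has local maxima on $\supp K_\epsilon(\cdot,\cdot,y_\epsilon)$ which also tend to the given point. Apply Proposition~\ref{pr_uc}(a) there and pass to the limit. This proves the claim. The same argument works in the variables $(t,y)$.

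Now assume, as we may, that the maximum of $\varphi$ is strict. For large $n$, the function $\varphi-nt^2$ has a local maximum on $\supp K$ at a point $(t_n,x_n,y_n)\to(0,x,y)$. At that point, the claim gives
\[
\tilde c_i(x_n)|\nabla_x\varphi|=2n|t_n|=c_j(y_n)|\nabla_y\varphi|
\]
for some $i,j$. Let $n\to\infty$ along a subsequence on which $i$ and $j$ are fixed.
\end{proof}

\subsection{Close coefficients make $W$ almost local}
Fix $0<\kappa<1/2$ with $3\kappa<(c_p^2-c_s^2)/(c_p^2+c_s^2)$ at $x_0$. We will choose $\beta>0$ small, depending on $\kappa$ and $C_0$, and then $\eps>0$ small. Constants may depend on $\beta$ but not on $\eps$.

Magnify space and time by the factor $1/\eps$, keeping the notation. The norm of $W$ and \eqref{cone} are unchanged. Put $\mathbf m=(\rho,c_p^2,c_s^2)$. By Lemma~\ref{lem_bv}, on any fixed ball both $\mathbf m$ and $\tilde{\mathbf m}$ are now $O(\eps)$ close to the same constant, in every $C^j$ norm. The boundary is a graph $x_3=O(\eps|x'|^2)$. So for $\eps$ small, the function
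\[
\omega(x)=x_3+\beta|x'|^2
\]
satisfies $\omega\ge\dist(\cdot,\partial D)+\beta|x'|^2/2$ in the magnified $D\cap B_0$. Below we stay within distance $C_0$ of the part of that set where $\omega\le2$. There, $\nabla\omega=e_3+O(\sqrt\beta)$, and in particular $|\nabla\omega|\le2$. Define
\[
m(s)=\sup_{D\cap\{\omega\le s\}}|\tilde{\mathbf m}-\mathbf m|,\qquad
\delta(s)=\sup\big\{|x-y|:(x,y)\in Z,\ \min(\omega(x),\omega(y))\le s\big\},
\]
and $\bar\omega(x,y)=(\omega(x)+\omega(y))/2$. By \eqref{cone}, $\delta(s)\le C_0s$.

\begin{lemma}\label{lem_A}
Let $0<s\le1$ and $0<\delta\le C_0$, and suppose that $\delta(s)\le\delta$. Then $|x-y|\le Cm(s+\delta)$ for all $(x,y)\in Z$ with $\bar\omega\le s-\delta/(2C_0)$.
\end{lemma}

\begin{proof}
Let $\|z\|$ be the maximum of $\ell\cdot z$ over the unit vectors $\ell$ with $|\ell_3|=\kappa$. Then $\kappa|z|\le\|z\|\le|z|$. We use these nearly tangential directions in order to exclude $i\ne j$ in Lemma~\ref{lem_conormal}.

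Choose a smooth convex function $g_0$ on $(-\infty,s]$ which vanishes to the left of $s-\delta/(2C_0)$ and satisfies $g_0(s)=\delta$ and $0\le g_0'\le4C_0$. Then $g_0\le g_0'$. Let $\theta\ge0$ be the least number such that
\begin{equation}\label{barrier}
\|x-y\|\le g(\bar\omega):=\theta(1+\bar\omega)+g_0(\bar\omega)\quad\text{on }Z\cap\{\bar\omega\le s\}.
\end{equation}
This set is compact, and $|x-y|\le\delta$ on it, so $\theta\le\delta$. Hence $\theta\le g'\le5C_0$ and $g\le2g'$ on $[0,s]$. It suffices to prove $\theta\le Cm(s+\delta)$.

Suppose $\theta>0$. Then equality holds in \eqref{barrier} at some $(x,y)$. We have $x\ne y$, so both points are interior by \eqref{cone}. Also $\bar\omega<s$ there, because $g(s)>\delta$. For a suitable $\ell$, the function $\varphi=\ell\cdot(x-y)-g(\bar\omega)$ therefore has a local maximum on $Z$ at $(x,y)$. Its gradients are
\[
\xi=\ell-\tfrac12g'\,\nabla\omega(x),\qquad \eta=-\ell-\tfrac12g'\,\nabla\omega(y).
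\]
They are nonzero, and
\[
|\eta|^2-|\xi|^2=2g'\big(\ell_3+O(\sqrt\beta)\big),\qquad
|\eta|^2+|\xi|^2=2+\tfrac12g'^2+O(\sqrt\beta).
\]
Since $2+g'^2/2\ge2g'$, for $\beta$ small we get
\[
g'/C\le q\le2\kappa,\qquad\text{where }q=\frac{\big||\eta|^2-|\xi|^2\big|}{|\eta|^2+|\xi|^2}.
\]
On the other hand, Lemma~\ref{lem_conormal} gives
\[
q=\frac{|\tilde c_i^2(x)-c_j^2(y)|}{\tilde c_i^2(x)+c_j^2(y)} .
\]
By the choice of $\kappa$, we must have $i=j$ when $\eps$ is small. Since $\omega(x)\le s+\delta$ and $\kappa|x-y|\le g\le2g'$, we conclude that
\[
g'\le C\big(m(s+\delta)+\eps|x-y|\big)\le Cm(s+\delta)+C\eps g'.
\]
For $\eps$ small, this gives $\theta\le g'\le Cm(s+\delta)$.
\end{proof}

\subsection{An almost local $W$ makes the coefficients closer}

\begin{lemma}\label{lem_B}
Let $0<s\le1$ and $\delta(s)\le\delta$, with $\delta>0$ small enough. Then $m(s-3\delta^{1/12})\le C\delta^{3/2}$.
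\end{lemma}

\begin{proof}
Let $O_j$ be the set of those $x$ for which $\bar B(x,j\delta)\subset D\cap\{\omega<s\}$. For $x_1\in O_3$, the restriction of $Wu$ to $B(x_1,\delta)$ depends only on $u$ in $B(x_1,3\delta)$. Therefore
\begin{equation}\label{ball}
\|Wu\|_{L^2(B(x_1,\delta))}\le C\delta^{3/2}\sup_{B(x_1,3\delta)}|u| .
\end{equation}
For a constant matrix $G$, set $QG=W(Gx)-Gx$. This defines a tensor field $Q$, and we write $(Q\nabla u)_i=Q_{ijk}\partial_ju_k$. Since $W$ fixes rotations, $Q_{ijk}=Q_{ikj}$. Since $W$ fixes constants, $x$ may be replaced by $x-x_1$ in the definition of $Q$. So \eqref{ball} gives $\|Q\|_{L^2(B(x_1,\delta))}\le C\delta^{5/2}$.

Expand $u$ to first order at $x_1$, apply \eqref{ball} to the remainder, and sum over a covering by such balls with bounded overlap. We obtain
\begin{equation}\label{expansion}
\|Wu-u-Q\nabla u\|_{L^2(O_3)}\le C\delta^2\|u\|_{C^2}.
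\end{equation}
The same holds for $W^*$, with a tensor $Q'$ having the same symmetry.

Call a distribution on $O_5$ \emph{small} if its value on $v\in C_0^\infty(O_5)$ is $O(\delta^2\|v\|_{C^2})$. For a polynomial $u$ and for such $v$, we have
\[
(Wu,v)_{\tilde\cH}=(u,W^*v)_\cH,\qquad (Wu,\tilde Ev)_{\tilde\cH}=(WEu,v)_{\tilde\cH}.
\]
The second identity follows from \eqref{Wloc}, because $W^*v$ has compact support in $O_3$. Insert \eqref{expansion} into both. We find that the distributions
\begin{gather}
(\tilde\rho-\rho)u_i+\tilde\rho\,Q_{ijk}\partial_ju_k+\partial_j(\rho\,Q'_{kji}u_k),\label{P1}\\
(\tilde E-E)u+\tilde E(Q\nabla u)-Q\nabla(Eu)\label{P2}
\end{gather}
are small for each polynomial $u$. Take monomials of increasing degree. It follows that all coefficients of these two differential operators are small.

The first order coefficients of \eqref{P1} are $\tilde\rho Q_{ijk}+\rho Q'_{kji}$. Since $Q'_{kji}$ is symmetric in $i,j$, so is $Q_{ijk}$ up to a small error. Hence $Q$ differs from its full symmetrization by a small distribution.

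Next, fix $\xi\in\R^3$ and $\zeta\perp\xi$. Apply the third order symbol of \eqref{P2} at $\xi$ to the vector $\xi$, and take the product with $\zeta$. By \eqref{symbol}, we get that $(\tilde c_s^2-c_p^2)\,Q_{ijk}\zeta_i\xi_j\xi_k$ is small. The first factor is smooth and bounded away from zero, so it can be dropped.

A symmetric tensor with $Q_{ijk}\zeta_i\xi_j\xi_k=0$ for all $\zeta\perp\xi$ is zero. Indeed, its cubic form is then constant on the unit sphere, and it is odd. So the components of a symmetric tensor are linear combinations of finitely many such expressions. Therefore $Q$ is small, and then so is $Q'$.

The zero order coefficients of \eqref{P1} and the second order coefficients of \eqref{P2} contain at most one derivative of $Q$ or $Q'$. They now give
\begin{equation}\label{weak}
\Big|\int(\tilde{\mathbf m}-\mathbf m)\,v\,\d x\Big|\le C\delta^2\|v\|_{C^3},\qquad v\in C_0^\infty(O_5).
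\end{equation}
Fix $\phi\in C_0^\infty(B(e_3,1/4))$ with $\int P\phi\,\d x=P(0)$ for all polynomials $P$ of degree less than $18$. Put $\varrho=\delta^{1/12}$. If $x_1\in D$ and $\omega(x_1)\le s-3\varrho$, then $v=\varrho^{-3}\phi((x-x_1)/\varrho)$ is supported in $O_5$. By \eqref{weak} and Taylor's formula,
\[
|\tilde{\mathbf m}(x_1)-\mathbf m(x_1)|\le C(\delta^2\varrho^{-6}+\varrho^{18})=2C\delta^{3/2}.\qedhere
\]
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Proposition~\ref{pr_solid}]
Lemma~\ref{lem_A} with $s=1$ and $\delta=C_0$ gives $|x-y|\le C\eps$ on $Z\cap\{\bar\omega\le1/2\}$. On $Z$, we have
\[
\bar\omega\le\min(\omega(x),\omega(y))+|x-y| .
\]
Together with \eqref{cone}, this yields $\delta(s_1)\le\delta_1$, where $s_1=1/(2+2C_0)$ and $\delta_1=C\eps$.

Suppose $\delta(s_n)\le\delta_n$. Apply Lemma~\ref{lem_B}, and then Lemma~\ref{lem_A} with $s=s_n-3\delta_n^{1/12}-\delta_n$ and $\delta=\delta_n$. We get $\delta(s_{n+1})\le\delta_{n+1}$, where
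\[
s_{n+1}=s_n-3\delta_n^{1/12}-3\delta_n,\qquad \delta_{n+1}=C\delta_n^{3/2}.
\]
Here $C$ is independent of $n$ and $\eps$. If $\eps$ is small enough, then $\delta_n\le2^{1-n}\delta_1$ and $s_n\ge s_1/2$ for all $n$. By Lemma~\ref{lem_B}, $m(s_1/2)=0$.
\end{proof}

\subsection{Summary}
Lemmas~\ref{lem_bv} and~\ref{lem_fluid} and Propositions~\ref{pr_full} and~\ref{pr_solid} combine as follows.

\begin{proposition}\label{pr_summary}
Let $\cN_\nu=\tilde\cN_\nu$ near $x_0\in\partial D$ for short times. Suppose that $M$ is a fluid, or that $\partial D$ is nondegenerate for $M$ near $x_0$, or that $\cN=\tilde\cN$ there as well. Then $(\rho,\lambda,\mu)=(\tilde\rho,\tilde\lambda,\tilde\mu)$ in $D$ near $x_0$.
\end{proposition}

By finite speed of propagation, the data near $x_0$ for short times depend only on the domain and the coefficients near $x_0$. So the proposition applies whenever both media are smooth up to the boundary near that point.

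\section{The transmission problem}\label{sec_tr}

We return to two layered media in $\Omega$. Let $U\subset\Omega$ be an open set meeting no interface of either medium. We call $U$ \emph{known} if the coefficients agree in $U$, and
\[
u^F=\tilde u^F\ \text{ in }\R\times U\qquad\text{for all }F\in C_0^\infty(\R_+\times U).
\]

\subsection{Moving the sources and the receivers}
Wherever the two media agree, $v^F=u^F-\tilde u^F$ solves the homogeneous equation, no matter where $F$ is supported. It vanishes for $t\le0$. So in a fluid, it vanishes as soon as its pressure does.

\begin{lemma}\label{lem_spread}
Let $U$ be known. Let $U'$ be an open set meeting no interface, in which the coefficients agree. Suppose that for every $F$, the vanishing of $v^F$ in $\R\times U$ implies its vanishing in $\R\times U'$. Then $U'$ is known. This applies, in particular, if $U'$ is connected and $\emptyset\ne U\subset U'$.
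\end{lemma}

\begin{proof}
For sources in $U$, we have $v^F=0$ in $U'$. By reciprocity, for sources in $U'$ we have $v^F=0$ in $U$, and therefore in $U'$. The last statement follows from Proposition~\ref{pr_uc}(b).
\end{proof}

\subsection{Crossing a surface}
Let a $C^2$ surface $S$ split a small ball $B\Subset\Omega$, centered at $x_0\in S$, into two parts $U$ and $D$. Suppose that neither part meets an interface of either medium. The surface $S$ may be an interface of one medium, of both, or of none. If it is not an interface of a given medium, we regard it as welded when it lies in a solid, and as sliding when it lies in a fluid.

\begin{lemma}\label{lem_cross}
Let $U$ be known. Then near $x_0$, $S$ is welded for both media or sliding for both. Suppose in addition that, for $M$, either $S$ is welded, or $D$ is fluid, or $S$ is nondegenerate for $D$. Then $D\cap B'$ is known for some ball $B'$ about $x_0$.
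\end{lemma}

\begin{proof}
Let $f$ be a traction on $S$, supported near $x_0$ and in $t>0$. We take $f$ normal unless $S$ is welded for $M$. Let $u$ be the solution for $M$ in $D$ alone, with traction $f$. We work on a time interval so short that all waves stay near $x_0$.

The solution $u$ is smooth in $t$ with values in $H^1(D)$. In a fluid, this follows from \eqref{acoustic} and the $H^2$ regularity of the pressure. Using a bounded extension operator, extend $u$ to a function with values in $H^1_0(B)\subset V$. Then $u=u^F$, where
\[
\langle F,w\rangle=\int_U\big(\rho\,u_{tt}\cdot w+\sigma(u):\nabla w\big)\,\d x+\int_Sf\cdot w\,\d S ,
\]
and the trace of $w$ is taken from $U$. If $U$ is fluid, this involves only the divergence and the normal trace of $w$, besides $w$ itself.

The functional $F$ depends only on $w|_U$, so it is a source for $\tilde M$ too. Since $U$ is known, reciprocity with sources in $C_0^\infty(\R_+\times U)$ gives $\tilde u^F=u$ in $U$. Subtract the integral over $U$ from the weak equation for $\tilde u^F$. We get
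\begin{equation}\label{inner}
\int_D\big(\tilde\rho\,\tilde u^F_{tt}\cdot w+\tilde\sigma(\tilde u^F):\nabla w\big)\,\d x=\int_Sf\cdot w\,\d S,\qquad w\in\tilde V .
\end{equation}

Suppose that $S$ is welded for $M$ but sliding for $\tilde M$. Then we can take $w=0$ in $D$, with a tangential trace from $U$, and \eqref{inner} forces $f$ to be normal. This is a contradiction, since $f$ was arbitrary. Interchanging the two media, we get the first claim.

Now \eqref{inner} says that $\tilde u^F|_D$ is the solution for $\tilde M$ in $D$ alone, with traction $f$. Its normal displacement on $S$ equals that of $u$, because the two solutions agree in $U$. If $S$ is welded, the full displacements agree. Thus the two media in $D$ have the same scalar data near $x_0$ for short times, and the same full data if $S$ is welded. By Proposition~\ref{pr_summary}, their coefficients agree in a connected set $D\cap B'$.

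Finally, for any source $F$ with $v^F=0$ in $U$, the transmission conditions give \eqref{over} for $v^F$ on the side of $D$. They also give $v^F|_S=0$ if $S$ is welded. By Lemma~\ref{lem_zero}, $v^F=0$ in $D\cap B'$. We conclude by Lemma~\ref{lem_spread}.
\end{proof}

\section{The inverse problem}

Let $\Gamma$ and $\tilde\Gamma$ be the unions of the interfaces of $M$ and of $\tilde M$. In the next two lemmas, $M$ satisfies (H) and the data agree on $\Sigma$ for all times.

\subsection{Recovery near the measurement set}

\begin{lemma}\label{lem_start}
The layer $\Omega_0$ contains a nonempty known set.
\end{lemma}

\begin{proof}
By (H), Proposition~\ref{pr_summary} applies at some $x_0\in\Sigma$. So the coefficients agree in $U=\Omega\cap B(x_0,r)$ for a small $r$. For an admissible traction $f$, the difference $v^f$ has zero traction and zero measured trace on $\Sigma$. By Lemma~\ref{lem_zero}, it vanishes in $U$. By reciprocity, for sources $F$ in $U$ the measured trace of $v^F$ vanishes on $\Sigma$. Its traction vanishes as well, so $v^F=0$ in $U$ by Lemma~\ref{lem_zero} again.
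\end{proof}

\subsection{Recovery in one layer}

\begin{lemma}\label{lem_layer}
If $\Omega_j$ contains a nonempty known set, then every component of $\Omega_j\setminus\tilde\Gamma$ is known.
\end{lemma}

\begin{proof}
Let $O$ be a component containing a known ball. Consider the set of points of $O$ near which the coefficients agree, and let $U$ be its component containing that ball. By Lemma~\ref{lem_spread}, $U$ is known.

Suppose $U\ne O$. Take a point of $U$ close to $O\cap\partial U$, and the largest ball about it contained in $U$. Its boundary sphere $S$ lies in $O$ and contains a point $x_0\in\partial U$. Lemma~\ref{lem_cross} applies to $S$ at $x_0$, since $S$ is welded or lies in a fluid. So the coefficients agree in a full neighborhood of $x_0$, a contradiction. Thus $O$ is known.

Lemma~\ref{lem_cross} also applies, for the same reason, with $S=\tilde\Gamma$ at any point of $\tilde\Gamma\cap\Omega_j$. If the component on one side is known, then the component on the other side contains a known set, and so it is known. Since $\Omega_j$ is connected, this reaches all components.
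\end{proof}

\subsection{Recovery in all layers}

\begin{theorem}\label{thm_main}
Let $\Sigma\subset\bo$ be open and nonempty, and let $M$ be a layered medium in $\Omega$ satisfying (H). There is $T_0$, depending only on $M$ and $\Sigma$, with the following property. Let $\tilde M$ be any layered medium in $\Omega$, and suppose that
\[
\cN_\nu=\tilde\cN_\nu\quad\text{on }(0,T)\times\Sigma\quad\text{for some }T>T_0 .
\]
Then $\rho=\tilde\rho$, $\lambda=\tilde\lambda$ and $\mu=\tilde\mu$ in $\Omega\setminus(\Gamma\cup\tilde\Gamma)$. The two media have the same interfaces across which some coefficient is not smooth, and the same sliding interfaces between solids.

The same conclusion holds for the full data $\cN$, in which case (H) imposes no condition on $\Sigma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_time}, the data agree for all times. By Lemmas~\ref{lem_start} and~\ref{lem_layer}, all components of $\Omega_0\setminus\tilde\Gamma$ are known.

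Call a point of $\Gamma\cup\tilde\Gamma$ regular if this union is a single $C^2$ surface near it. The points of $\Gamma_i\setminus\tilde\Gamma$ are regular. So are the interior points of $\Gamma_i\cap\tilde\Gamma$ relative to $\Gamma_i$. Hence the regular points are dense in each $\Gamma_i$, and likewise in each $\tilde\Gamma_i$.

Suppose that the components of $\Omega_j\setminus\tilde\Gamma$ are known, and let $\Gamma_i$ be an inner boundary of $\Omega_j$. Choose a regular point of $\Gamma_i$. If $\Gamma_i$ is sliding and $\Omega_i$ is solid, choose it in the nondegenerate open set given by (H). Lemma~\ref{lem_cross} gives a nonempty known set in $\Omega_i$, and then Lemma~\ref{lem_layer} applies to $\Omega_i$. By induction, all components of $\Omega\setminus(\Gamma\cup\tilde\Gamma)$ are known.

In particular, the coefficients agree almost everywhere, so they fail to be smooth at the same points. The claim about the sliding interfaces follows from the first part of Lemma~\ref{lem_cross}, applied at the regular points.
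\end{proof}

\subsection{Welded solids and the Earth}
In the setting of \cite{SUV}, all layers are solid, all interfaces are welded, and the DN maps agree on $(0,T)\times\bo$. Then $\cN=\tilde\cN$ there, and (H) is void. So Theorems~10.1 and~10.2 of \cite{SUV} hold without the foliation condition and without the conditions on the jumps, and the density is determined in every layer. For a generic boundary, the normal component of the data on one patch is enough.

Consider finally an isotropic Earth with the layering of PREM \cite{PREM}, including the ocean. Condition (H) concerns two surfaces: the sea floor and the boundary of the inner core. In PREM itself they are exact spheres and the coefficients are analytic near them on each side, so they are degenerate by Remark~\ref{rem_analytic}. Change each of them on an arbitrarily small disc, either by a generic smooth bump as in Proposition~\ref{pr_generic} or by a cutoff of the series in \eqref{lacunary}. Theorem~\ref{thm_main} then shows that scalar measurements on one patch of the sea surface determine the whole model, including the density and the shear modulus of the inner core.

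\end{document}
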